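\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\io}{{\bar\imath}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{The Retrieval-Time Region of Two Files\\ in Coded DNA Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two files are stored with a linear code whose symbols are read uniformly at random with replacement, as in DNA-based storage. We study the achievable pairs $(E_1,E_2)$ of expected numbers of reads needed to retrieve the two files. Bar-Lev (2026) asked for the boundary of this region. For files of sizes $s_1,s_2$ with $\max\{s_1,s_2\}\ge2$, she conjectured that the limiting boundary is the hyperbola $s_1/E_1+s_2/E_2=1$ attained by encoding the files separately. For every code length and all file sizes, we find the minimum of every weighted sum of $E_1$ and $E_2$ over all linear codes on a sufficiently large field. The minimum is attained by a pyramid code, which combines local and global parities. Letting the length grow, we obtain the exact limiting region in terms of binomial tails. The conjecture is false for all file sizes: joint coding strictly improves on every point of the hyperbola, although the inequality is restored by adding one read to each file. The converse holds over every field. It rests on a comparison of the rank process of an arbitrary list of vectors with a mixture of hypergeometric counting processes.
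\end{abstract}

\section{Introduction}
In DNA-based storage, $k$ information strands are encoded into $n$ strands that are kept in an unordered pool. A sequencer draws strands from the pool at random, and the cost of retrieval is the number of draws. Bar-Lev, Sabary, Gabrys and Yaakobi~\cite{cover} formalized this as the {\em coverage depth problem}. They showed that maximum distance separable (MDS) codes are optimal when all of the data are wanted. When only a part is wanted, MDS codes are in general not optimal, and the parts compete for the same draws.

Abraham, Gabrys and Yaakobi~\cite{abraham} considered data divided into files of equal size. They showed that protecting each file with its own MDS code is at least as good as using one systematic MDS code for everything. Bar-Lev~\cite{barlev} then posed the problem of characterizing the expected retrieval times $(E_1,E_2)$ of two files of arbitrary sizes $s_1+s_2=k$ over all linear codes, both at finite length and as $n\to\infty$. She derived several outer bounds, and proved that
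\begin{align}
\frac{s_1}{E_1}+\frac{s_2}{E_2}\le 1\label{hyperbola}
\end{align}
whenever no coded strand involves both files. Separate MDS codes approach equality in \eqref{hyperbola}. She conjectured that, if $\max\{s_1,s_2\}\ge2$, then \eqref{hyperbola} holds for every linear code, and that it describes the exact limiting region. The excluded case $s_1=s_2=1$ is the random access problem for two strands, whose min-max value was found by Boruchovsky {\em et al.}~\cite{boruchovsky}.

In this paper we determine the limiting region for all file sizes, and the convex hull of the region at every finite length. The files are also allowed to overlap.

\subsection{Main Contributions and Related Works}
We obtain three results.
\begin{enumerate}
\item For all $n$, $k$ and all file sizes, we give a lower bound on every weighted sum of $E_1$ and $E_2$ that is valid over every field. We show that it is attained when the field is large enough (Theorem~\ref{thm:finite}). The optimal codes are known in distributed storage as maximally recoverable pyramid codes~\cite{huang,gopalan}. For nested files they have the same structure as expanding window codes for unequal error protection~\cite{sejdinovic}. What is new here is their optimality among all linear codes.

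\item We find the limiting region explicitly (Theorem~\ref{thm:limit}). It follows that both conjectures of~\cite{barlev} fail for all file sizes, and that \eqref{hyperbola} becomes true if $E_i$ is replaced by $E_i+1$ (Corollary~\ref{cor:hyperbola}). We also give a counterexample of length $13$ that can be checked by hand.

\item The converse is based on a comparison lemma (Lemma~\ref{lem:mixture}). For any list of vectors sampled in random order, the time to reach full rank is distributed exactly as for a mixture of lists consisting of zero vectors and vectors in general position. Moreover, at each earlier time the rank is stochastically at least as large as it is for that mixture. The first statement can also be deduced from the classical inequalities for $h$-vectors~\cite{mcmullen,stanley}. We prove it directly, using the knot insertion identity for splines~\cite{boehm}.
\end{enumerate}

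The retrieval of a single strand among many has been studied in~\cite{gruica,boruchovsky,hofmeister,beg}; see~\cite{gpz,matroidal} for a generalized version and a matroidal treatment. An inequality of the form \eqref{hyperbola}, with guaranteed thresholds in place of expectations, is familiar from priority encoding transmission~\cite{pet}. Our results concern two files and linear codes, as in~\cite{barlev}. We do not settle the case of three or more files, nor the exact region over a fixed small field.

\subsection{Organization of the Rest of the Paper}
Section~\ref{sec:setup} describes the model and the codes. Section~\ref{sec:main} states the results and discusses them. Sections~\ref{sec:prooffinite} and~\ref{sec:prooflimit} prove the finite-length and the limiting result respectively. Two auxiliary lemmas and the corollary are proved in the Appendix.

\section{The Two-File Retrieval Setup}\label{sec:setup}
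\subsection{Notation}
We write $[a:b]$ for the set of integers from $a$ to $b$, $[k]:=[1:k]$ and $(y)^+:=\max\{y,0\}$. A binomial random variable with $t$ trials and success probability $x$ is denoted by $\Bin(t,x)$. Inequalities between pairs are componentwise. For $i\in\{1,2\}$, the other index is $\io:=3-i$. Given $\lambda\in(0,1)$, we set $\lambda_1:=\lambda$ and $\lambda_2:=1-\lambda$.

\subsection{System Model}
The files are nonempty sets $I_1,I_2\subseteq[k]$ with $I_1\cup I_2=[k]$. Let $F_i\subseteq\bbF_q^k$ be spanned by the unit vectors indexed by $I_i$, and let
\begin{align}
s_i:=|I_i|,\qquad b_i:=k-s_i .
\end{align}
Thus $F_1+F_2=\bbF_q^k$. The setting of~\cite{barlev} is that of disjoint files.

\begin{definition}
An {\em $[n,k]$ code} is a matrix $G\in\bbF_q^{k\times n}$ of rank $k$. Each {\em read} returns a column of $G$, chosen uniformly and independently of the other reads. File $i$ is {\em retrieved} once the span of the columns read contains $F_i$. The expected number of reads until this happens is denoted by $E_i(G)$.
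\end{definition}

The following codes will turn out to be optimal.

\begin{definition}\label{def:pyramid}
Let $\ell_1\ge s_1$ and $\ell_2\ge s_2$ be integers such that
\begin{align}
(\ell_1-s_1)+(\ell_2-s_2)\le n-k.\label{feasible}
\end{align}
Form a $k\times n$ matrix, with all indeterminates distinct, whose columns are
\begin{enumerate}
\item the $k$ unit vectors;
\item for $i=1,2$, a total of $\ell_i-s_i$ {\em local parities} of file $i$, with indeterminates in the rows $I_i$ and zeros elsewhere;
\item {\em global parities}, with indeterminates in all rows, in the remaining positions.
\end{enumerate}
An {\em $(\ell_1,\ell_2)$-pyramid code} is obtained by substituting elements of $\bbF_q$ so that every $k\times k$ minor that is a nonzero polynomial takes a nonzero value. We denote by $L_i\subseteq[n]$ the positions of the unit vectors and local parities of file $i$, so that $|L_i|=\ell_i$.
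\end{definition}

The product of the nonzero minors has degree at most $\binom{n-1}{k-1}$ in each indeterminate. Hence pyramid codes exist whenever $q>\binom{n-1}{k-1}$.

\subsection{Remarks on the System Model}
A field element represents a whole strand, so large fields are the natural regime. For disjoint files, Definition~\ref{def:pyramid} interpolates between the two MDS strategies compared in~\cite{abraham,barlev}. Equality in \eqref{feasible} gives separate MDS codes, while $\ell_i=s_i$ gives a single systematic MDS code. Local parities make it possible to retrieve a file before $k$ distinct columns have been seen, but they are wasted once that file is known. Global parities remain useful to whichever file is slower.

\subsection{Definitions}
\begin{definition}
For $\lambda\in(0,1)$, the {\em optimal weighted retrieval time} is
\begin{align}
\Phi_{n,q}(\lambda):=\min_G\big\{\lambda_1E_1(G)+\lambda_2E_2(G)\big\},
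\end{align}
where the minimum is over all $[n,k]$ codes over $\bbF_q$.
\end{definition}

\begin{definition}
The {\em limiting region} $\Lambda$ is the closure of the set of pairs $(E_1,E_2)$ such that $(E_1,E_2)\ge(E_1(G),E_2(G))$ for some code $G$, of any length and over any finite field.
\end{definition}

Repeating every column of $G$ the same number of times does not change $E_i(G)$. Therefore $\Lambda$ is unchanged if only long codes are admitted.

\section{Main Results and Discussions}\label{sec:main}
\subsection{Preliminaries}
Arrange $n$ objects, of which $\ell$ are marked, in uniformly random order. Let $N_t^\ell$ be the number of marked objects among the first $t$. Put
\begin{align}
w_t:=\frac{n}{n-t},\qquad W_n:=\sum_{t=0}^{k-1}w_t .
\end{align}
For $s\in[k]$ and $\ell\in[0:n-k+s]$, define
\begin{align}
A_s(\ell)&:=\sum_{t=0}^{k-1}w_t\Pr\{N_t^\ell\ge s\},\label{def:A}\\
B_s(\ell)&:=\sum_{t=k}^{n-1}w_t\Pr\{t-N_t^\ell<k-s\},\label{def:B}\\
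\Gamma_{n,s}(\lambda)&:=\max_{\ell\in[s:n-k+s]}\big\{\lambda A_s(\ell)-(1-\lambda)B_s(\ell)\big\}.\label{def:Gamma}
\end{align}
Let $\ell_s^*(\lambda)$ be the smallest maximizer in \eqref{def:Gamma}. Note that $A_s(\ell)=0$ for $\ell<s$ and $B_s(\ell)=0$ for $\ell\le s$. In particular, $\Gamma_{n,s}(\lambda)\ge0$.

For the limiting region, given $s\in[k-1]$ and $x\in[0,1]$, let
\begin{align}
a_s(x):=\sum_{t=0}^{k-1}\Pr\{\Bin(t,x)\ge s\}.\label{def:a}
\end{align}
For $x,x_1,x_2\in[0,1)$, let
\begin{align}
g_s(x,\lambda)&:=a_s(x)\,\frac{\lambda-x}{1-x},\label{def:g}\\
\Psi_i(x_1,x_2)&:=k-a_{s_i}(x_i)+\frac{x_\io\,a_{s_\io}(x_\io)}{1-x_\io},\qquad i=1,2.\label{def:Psi}
\end{align}

\begin{lemma}\label{lem:maximizer}
For $s\in[k-1]$ and $\lambda\in(0,1)$, the function $g_s(\cdot,\lambda)$ has a unique maximizer $x_s(\lambda)$ on $[0,1)$. It is the unique solution in $(0,\lambda)$ of
\begin{align}
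\frac{a_s'(x)}{a_s(x)}=\frac{1-\lambda}{(\lambda-x)(1-x)}.\label{stationary}
\end{align}
Furthermore, $x_s(\lambda)$ is continuous in $\lambda$ and tends to $1$ as $\lambda\to1$.
\end{lemma}
Lemma~\ref{lem:maximizer} is proved in Appendix~\ref{app:maximizer}. We write $\gamma_s(\lambda):=g_s(x_s(\lambda),\lambda)$ and
\begin{align}
\Psi^*(\lambda):=(\Psi_1,\Psi_2)\big(x_{s_1}(\lambda_1),x_{s_2}(\lambda_2)\big).
\end{align}

\subsection{Finite Length}
\begin{theorem}\label{thm:finite}
For every $n\ge k$, every prime power $q$ and every $\lambda\in(0,1)$,
\begin{align}
\Phi_{n,q}(\lambda)\ge W_n-\Gamma_{n,s_1}(\lambda_1)-\Gamma_{n,s_2}(\lambda_2).\label{mainfinite}
\end{align}
The integers $\ell_i=\ell^*_{s_i}(\lambda_i)$ satisfy \eqref{feasible}, and every $(\ell_1,\ell_2)$-pyramid code attains the right-hand side. In particular, equality holds in \eqref{mainfinite} if $q>\binom{n-1}{k-1}$.
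\end{theorem}
Section~\ref{sec:prooffinite} contains the proof. We make three comments.

First, the design problem splits into two one-dimensional searches, one for each file. By varying $\lambda$ one obtains the lower-left boundary of the convex hull of the pairs achievable at length $n$. Pareto-optimal pairs that lie strictly above this boundary are not identified by the theorem.

Second, global parities help even for short codes. Take $n=8$ and disjoint files with $(s_1,s_2)=(1,3)$. By Lemma~\ref{lem:pyramid} below, the $(2,5)$-pyramid code has $(E_1,E_2)=(350/105,\,548/105)$. This improves in both coordinates on the pair $(403/105,\,584/105)$ of the mixed code in~\cite[Example~2]{barlev}.

Finally, the converse is proved separately for each number of distinct columns received; see \eqref{pointearly} and \eqref{pointlate}. When $I_2=[k]$, the two files are two priority classes. In that case, given any linear code, there is a random choice of $\ell_1$ for which the $(\ell_1,k)$-pyramid code has no larger failure probability, for both classes and for every number of received columns simultaneously.

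\subsection{The Limiting Region}
\begin{theorem}\label{thm:limit}
Let $s_1,s_2\le k-1$. Then
\begin{align}
\Lambda&=\bigcap_{\lambda\in(0,1)}\big\{(E_1,E_2):\lambda_1E_1+\lambda_2E_2\ge k-\gamma_{s_1}(\lambda_1)-\gamma_{s_2}(\lambda_2)\big\}\label{outer}\\
&=\bigcup_{\lambda\in(0,1)}\big\{(E_1,E_2):(E_1,E_2)\ge\Psi^*(\lambda)\big\}.\label{inner}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:hyperbola}
Let the files be disjoint, with arbitrary sizes $s_1,s_2\ge1$.
\begin{enumerate}
\item For every $p\in(0,1)$ there is a code $G$ with $E_1(G)<s_1/p$ and $E_2(G)<s_2/(1-p)$. In particular, $G$ violates \eqref{hyperbola}.
\item Every code $G$ satisfies
\begin{align}
\frac{s_1}{E_1(G)+1}+\frac{s_2}{E_2(G)+1}\le1.\label{plusone}
\end{align}
\end{enumerate}
\end{corollary}
Theorem~\ref{thm:limit} is proved in Section~\ref{sec:prooflimit} and Corollary~\ref{cor:hyperbola} in Appendix~\ref{app:corollary}. We comment on these in turn.

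First, the boundary point $\Psi^*(\lambda)$ is approached by pyramid codes in which a fraction $x_{s_i}(\lambda_i)<\lambda_i$ of the columns is local to file $i$. Thus a positive fraction of global parities is used at every boundary point.

Second, for $k=2$ and $s_1=s_2=1$ we have $a_1(x)=x$. At $\lambda=1/2$ we get $x_1=x_2=1-1/\sqrt2$ and $E_1=E_2=2\sqrt2-1$, which is the value found in~\cite{boruchovsky}. For $k=3$ and $(s_1,s_2)=(1,2)$,
\begin{align}
\Psi_1=3-3x_1+x_1^2+\frac{x_2^3}{1-x_2},\qquad
\Psi_2=3-x_2^2+\frac{x_1^2(3-x_1)}{1-x_1}.
\end{align}
Even the suboptimal choice $(x_1,x_2)=(1/3,0)$ gives the pair $(19/9,31/9)$, for which the left-hand side of \eqref{hyperbola} is $621/589$.

Finally, here is an explicit counterexample to \eqref{hyperbola}. Take $I_1=\{1\}$, $I_2=\{2,3\}$ and $q=n=13$. Let the columns be four copies of $(1,0,0)$, the five vectors $(0,1,y)$ with $y\in[8:12]$, and the four vectors $(1,z,z^2)$ with $z\in[1:4]$. The last nine columns are pairwise independent modulo $F_1$. Any three of them are independent unless all three lie in $F_2$, because no $y$ is the sum of two distinct values of $z$. For $t=0,\ldots,5$, the numbers of $t$-sets of columns that fail to retrieve file~1 are therefore $1,9,36,10,5,1$. For file~2 they are $1,13,68,58,37,9$. All larger sets retrieve both files. By \eqref{expectation} below, $E_i$ is the sum of these counts divided by $\binom{12}{t}$. Hence
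\begin{align}
E_1=\frac{207}{88},\qquad E_2=\frac{2743}{792},\qquad \frac1{E_1}+\frac2{E_2}=\frac{569272}{567801}>1 .
\end{align}

\section{Proof of the Finite-Length Result (Theorem~\ref{thm:finite})}\label{sec:prooffinite}
We first express retrieval in terms of ranks in the two quotient spaces. Achievability is shown in Section~\ref{sec:ach} and the converse in Section~\ref{sec:con}.

\subsection{Preliminaries}
List the column positions in the order in which they are first read. This order is uniformly random. The number of reads needed to pass from $t$ to $t+1$ distinct positions has mean $w_t$ and is independent of the order. Let $V_t$ be the span of the first $t$ columns in the list. Then
\begin{align}
E_i(G)=\sum_{t=0}^{n-1}w_t\Pr\{F_i\not\subseteq V_t\},\label{expectation}
\end{align}
which is a form of the subset-counting formula of~\cite{gruica}.

Define the {\em quotient ranks}
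\begin{align}
\rho_t^{(i)}:=\dim\big((V_t+F_i)/F_i\big)\in[0:b_i].
\end{align}
If $F_i\subseteq V_t$, then $\rho^{(i)}_t=\dim V_t-s_i$, and also $V_t+F_\io\supseteq F_1+F_2=\bbF_q^k$. Consequently,
\begin{align}
F_i\subseteq V_t\quad&\Longrightarrow\quad \rho^{(i)}_t\le t-s_i,\label{early}\\
F_i\subseteq V_t\quad&\Longrightarrow\quad \rho^{(\io)}_t=b_\io.\label{late}
\end{align}
We use \eqref{early} for $t<k$ and \eqref{late} for $t\ge k$. These two observations are related to the mutual exclusivity and projection arguments of~\cite{barlev}.

\subsection{Achievability Proof}\label{sec:ach}
We need the performance of a pyramid code and a bound on the optimal number of local parities.

\begin{lemma}\label{lem:pyramid}
Every $(\ell_1,\ell_2)$-pyramid code $G$ satisfies
\begin{align}
E_i(G)=W_n-A_{s_i}(\ell_i)+B_{s_\io}(\ell_\io),\qquad i=1,2.\label{pyramidE}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:budget}
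For every $s\in[k]$ and $\lambda\in(0,1)$, we have $\ell_s^*(\lambda)-s<\lambda(n-k+1)$.
\end{lemma}

Both lemmas are proved below. Set $\ell_i=\ell^*_{s_i}(\lambda_i)$. By Lemma~\ref{lem:budget}, the integer $(\ell_1-s_1)+(\ell_2-s_2)$ is smaller than $n-k+1$, so \eqref{feasible} holds. By Lemma~\ref{lem:pyramid}, an $(\ell_1,\ell_2)$-pyramid code has
\begin{align}
\lambda_1E_1+\lambda_2E_2=W_n-\sum_{i=1}^2\big[\lambda_iA_{s_i}(\ell_i)-(1-\lambda_i)B_{s_i}(\ell_i)\big],
\end{align}
which equals the right-hand side of \eqref{mainfinite}.

\begin{proof}[Proof of Lemma~\ref{lem:pyramid}]
We first show that the columns in $S\subseteq[n]$ are independent if
\begin{align}
|S|\le k,\qquad|S\cap L_1|\le s_1,\qquad|S\cap L_2|\le s_2.\label{hall}
\end{align}
Let $S'\subseteq S$, and let $R$ be the union of the supports of its columns in the matrix of indeterminates. There are three cases.
\begin{itemize}
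\item If $S'$ contains a global parity, or local parities of both files, then $|R|=k\ge|S'|$.
\item If $S'$ contains parities and all of them are local to file $i$, then $S'\setminus L_i$ consists of unit vectors outside $I_i$. Hence $|R|=s_i+|S'\setminus L_i|\ge|S'|$.
\item If $S'$ contains no parity, then $|R|=|S'|$.
\end{itemize}
By Hall's theorem, the columns in $S$ can be matched to distinct rows in their supports. Append the unit vectors of the unmatched rows. The resulting $k\times k$ minor is a nonzero polynomial, since different perfect matchings contribute different monomials. Its value is therefore nonzero, which proves the claim.

The claim has two consequences. First, since $|L_1\cap L_2|=s_1+s_2-k\le s_\io$, any $s_i$ columns in $L_i$ satisfy \eqref{hall} and so span $F_i$. Second, consider the $s_i$ unit vectors of file $i$ together with at most $b_i$ columns outside $L_i$. This set meets $L_\io$ in at most $(s_1+s_2-k)+b_i=s_\io$ positions, so it satisfies \eqref{hall}. Thus, if $S$ is the set of the first $t$ positions read,
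\begin{align}
\rho_t^{(i)}=\min\{|S\setminus L_i|,\,b_i\}.\label{pyramidrank}
\end{align}

Let $t<k$. If $|S\cap L_i|\ge s_i$, then file $i$ is retrieved. Otherwise $\rho_t^{(i)}>t-s_i$ by \eqref{pyramidrank}, and file $i$ is not retrieved by \eqref{early}.

Let $t\ge k$. If $|S\setminus L_\io|<b_\io$, then file $i$ is not retrieved by \eqref{late} and \eqref{pyramidrank}. Suppose that $|S\setminus L_\io|\ge b_\io$. If $|S\cap L_i|\ge s_i$, then file $i$ is retrieved as before. If not, any $k$-subset of $S$ with at least $b_\io$ positions outside $L_\io$ satisfies \eqref{hall}, so $V_t=\bbF_q^k$.

Since $|S\cap L_i|$ is distributed as $N_t^{\ell_i}$, we have shown that
\begin{align}
\Pr\{F_i\not\subseteq V_t\}=
\begin{cases}
1-\Pr\{N_t^{\ell_i}\ge s_i\},&t<k,\\
\Pr\{t-N_t^{\ell_\io}<b_\io\},&t\ge k.
\end{cases}\label{pyramidpoint}
\end{align}
Substituting into \eqref{expectation} gives \eqref{pyramidE}.
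\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
Let $d:=\ell_s^*(\lambda)-s$. There is nothing to prove if $d=0$, which includes the case $s=k$, where $A_s=B_s=0$. So assume $d\ge1$ and $b:=k-s\ge1$. Put $\ell:=s+d-1$ and
\begin{align}
\Delta A:=A_s(\ell+1)-A_s(\ell),\qquad\Delta B:=B_s(\ell+1)-B_s(\ell).
\end{align}
Couple $N_t^\ell$ and $N_t^{\ell+1}$ by marking one additional object. The other $n-1$ objects consist of $\ell\ge s$ marked ones and $n-1-\ell\ge b$ unmarked ones. Their relative order is uniform and independent of the position of the additional object. In this relative order, let $M_u$ be the number of marked objects among the first $u$. Let $\alpha$ be the position of the $s$-th marked object, and $\beta$ the position of the $b$-th unmarked object. Then
\begin{align}
\Delta A&=\sum_{t=1}^{k-1}w_t\,\frac tn\,\Pr\{M_{t-1}=s-1\}\label{dA1}\\
&=\frac1d\sum_{t=1}^{k-1}t\Pr\{\alpha=t\},\label{dA2}\\
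\Delta B&=\sum_{t=k}^{n-1}w_t\,\frac tn\,\Pr\{t-1-M_{t-1}=b-1\}\label{dB1}\\
&=\frac1{n-k+1-d}\sum_{t=k}^{n-1}t\Pr\{\beta=t\}.\label{dB2}
\end{align}
Here \eqref{dA1} and \eqref{dB1} hold because the extra mark changes the event in \eqref{def:A} or \eqref{def:B} exactly when the additional object is among the first $t$ and the other $t-1$ objects are one short of the threshold. For \eqref{dA2}, note that when $M_{t-1}=s-1$, exactly $\ell-s+1=d$ of the remaining $n-t$ objects are marked. Likewise, for \eqref{dB2}, exactly $n-\ell-b=n-k+1-d$ of the remaining $n-t$ objects are unmarked.

The events $\{\alpha<k\}$ and $\{\beta\ge k\}$ both coincide with $\{M_{k-1}\ge s\}$, and $\alpha<\beta$ on this event. Hence
\begin{align}
d\,\Delta A\le(n-k+1-d)\,\Delta B.\label{increments}
\end{align}
Since $\ell+1$ is the smallest maximizer, $\lambda\Delta A>(1-\lambda)\Delta B\ge0$. Together with \eqref{increments}, this gives $(1-\lambda)d<\lambda(n-k+1-d)$, that is, $d<\lambda(n-k+1)$.
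\end{proof}

\subsection{Converse Proof}\label{sec:con}
The next lemma reduces an arbitrary quotient to a mixture of the quotients \eqref{pyramidrank}.

\begin{lemma}\label{lem:mixture}
Consider a list of $n$ vectors, possibly zero or repeated, that span a space of dimension $b\ge1$. Let $\rho_t$ be the rank of the first $t$ vectors in a uniformly random order. There is a probability distribution $\pi$ on $[0:n-b]$ such that, for all $t\in[0:n]$,
\begin{align}
\Pr\{\rho_t<b\}&=\sum_\ell\pi(\ell)\Pr\{t-N_t^\ell<b\},\label{mixeq}\\
\Pr\{\rho_t\le j\}&\le\sum_\ell\pi(\ell)\Pr\{t-N_t^\ell\le j\}\qquad\text{for all }j\le b-1.\label{mixineq}
\end{align}
\end{lemma}
We prove the lemma after deducing the converse from it.

Fix any code $G$. If $b_i\ge1$, apply Lemma~\ref{lem:mixture} to the images of the columns in $\bbF_q^k/F_i$, and call the resulting distribution $\pi_i$. If $b_i=0$, let $\pi_i$ be arbitrary; the probabilities that it weights below are then zero. For $t<k$ we have $t-s_i\le b_i-1$, so \eqref{early} and \eqref{mixineq} give
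\begin{align}
\Pr\{F_i\not\subseteq V_t\}\ge1-\sum_\ell\pi_i(\ell)\Pr\{N_t^\ell\ge s_i\}.\label{pointearly}
\end{align}
For $t\ge k$, \eqref{late} and \eqref{mixeq} give
\begin{align}
\Pr\{F_i\not\subseteq V_t\}\ge\sum_\ell\pi_\io(\ell)\Pr\{t-N_t^\ell<b_\io\}.\label{pointlate}
\end{align}
Therefore,
\begin{align}
\lambda_1E_1(G)+\lambda_2E_2(G)
&\ge W_n-\sum_{i=1}^2\sum_\ell\pi_i(\ell)\big[\lambda_iA_{s_i}(\ell)-(1-\lambda_i)B_{s_i}(\ell)\big]\label{con1}\\
&\ge W_n-\Gamma_{n,s_1}(\lambda_1)-\Gamma_{n,s_2}(\lambda_2),\label{con2}
\end{align}
where \eqref{con1} results from inserting \eqref{pointearly} and \eqref{pointlate} into \eqref{expectation} and collecting the terms with the same $\pi_i$. For \eqref{con2}, the bracket is at most $\Gamma_{n,s_i}(\lambda_i)$ when $\ell\ge s_i$ by definition, and it is zero when $\ell<s_i$. This proves \eqref{mainfinite}.

\begin{proof}[Proof of Lemma~\ref{lem:mixture}]
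We begin with \eqref{mixeq}. Give the $n$ vectors independent exponential arrival times of rate one, and let $\Theta$ be the time at which the rank reaches $b$. Let $U_0\subset U_1\subset\cdots\subset U_{b-1}$ be the successive proper spans, and let $c_j$ be the number of vectors in the list that lie outside $U_j$. These integers satisfy
\begin{align}
n\ge c_0>c_1>\cdots>c_{b-1}\ge1 .
\end{align}
When the span becomes $U_j$, none of the $c_j$ vectors outside it has arrived. The wait for the first of them is exponential with rate $c_j$, and it is independent of which one comes first. Conditionally on $(U_0,\ldots,U_{b-1})$, the Laplace transform of $\Theta$ is therefore
\begin{align}
\mathcal L_C(z):=\prod_{c\in C}\Big(1+\frac zc\Big)^{-1},\qquad C=\{c_0,\ldots,c_{b-1}\}.
\end{align}

Suppose that $C$ is not a set of consecutive integers. Let $c_-:=\min C$ and $c_+:=\max C$, and choose an integer $c\notin C$ between them. Define $\theta\in(0,1)$ by $1/c=\theta/c_-+(1-\theta)/c_+$, so that
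\begin{align}
1+\frac zc=\theta\Big(1+\frac z{c_-}\Big)+(1-\theta)\Big(1+\frac z{c_+}\Big).
\end{align}
Multiplying by $\mathcal L_{C\cup\{c\}}(z)$ yields the knot insertion identity (cf.~\cite{boehm})
\begin{align}
\mathcal L_C=\theta\,\mathcal L_{(C\cup\{c\})\setminus\{c_-\}}+(1-\theta)\,\mathcal L_{(C\cup\{c\})\setminus\{c_+\}}.
\end{align}
Both sets on the right are $b$-subsets of $[n]$ with smaller diameter than $C$. By induction on the diameter, $\mathcal L_C$ is a convex combination of the functions $\mathcal L_{[n-\ell-b+1:n-\ell]}$ with $\ell\in[0:n-b]$.

Now $\mathcal L_{[n-\ell-b+1:n-\ell]}$ is the Laplace transform of $\Theta^\ell$, the arrival time of the $b$-th unmarked object when $\ell$ of $n$ objects are marked. Averaging over $(U_0,\ldots,U_{b-1})$, we obtain a distribution $\pi$ such that
\begin{align}
\Pr\{\Theta>y\}=\sum_\ell\pi(\ell)\Pr\{\Theta^\ell>y\}\qquad\text{for all }y>0 .
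\end{align}
By time $y$, each object has arrived independently with probability $p=1-e^{-y}$. So the last identity reads
\begin{align}
\sum_{t=0}^n\binom ntp^t(1-p)^{n-t}\Big[\Pr\{\rho_t<b\}-\sum_\ell\pi(\ell)\Pr\{t-N_t^\ell<b\}\Big]=0
\end{align}
for all $p\in(0,1)$. The polynomials $p^t(1-p)^{n-t}$ are linearly independent, and \eqref{mixeq} follows.

We turn to \eqref{mixineq}. Let $T:=\min\{t:\rho_t=b\}$, and let $T^\ell$ be the position of the $b$-th unmarked object. By \eqref{mixeq},
\begin{align}
\Pr\{T=v\}=\sum_\ell\pi(\ell)\Pr\{T^\ell=v\}\qquad\text{for all }v.\label{lawT}
\end{align}
Fix $t$ and $j\le b-1$. For $v\le t$, let $h(v):=0$. For $v>t$, let $h(v)$ be the probability that a uniformly random $(b-1)$-subset of $[v-1]$ has at most $j$ elements in $[t]$. Given $T^\ell=v$, the first $v-1$ positions contain exactly $b-1$ unmarked objects, placed uniformly. Hence
\begin{align}
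\Pr\{t-N_t^\ell\le j\mid T^\ell=v\}=h(v).\label{hmarked}
\end{align}

For the vectors, if $T=v\le t$, then $\rho_t=b>j$. If $v>t$, condition on the unordered set $S$ of the first $v-1$ list members and on the $v$-th member. These determine whether $T=v$, and the members of $S$ remain in uniformly random order. On $\{T=v\}$, the set $S$ has rank $b-1$. Choose $b-1$ independent members of $S$ by a rule that depends only on $S$. Their positions form a uniformly random subset of $[v-1]$, and $\rho_t$ is at least the number of them that lie in $[t]$. Thus, for all $v$,
\begin{align}
\Pr\{\rho_t\le j\mid T=v\}\le h(v).\label{hvectors}
\end{align}
Averaging \eqref{hvectors} over $v$ and using \eqref{lawT} and \eqref{hmarked} proves \eqref{mixineq}.
\end{proof}

\section{Proof of the Limiting Region (Theorem~\ref{thm:limit})}\label{sec:prooflimit}
Denote the sets on the right of \eqref{outer} and \eqref{inner} by $\Lambda_{\rm out}$ and $\Lambda_{\rm in}$. We show that $\Lambda_{\rm in}\subseteq\Lambda\subseteq\Lambda_{\rm out}\subseteq\Lambda_{\rm in}$.

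\subsection{Preliminaries}
\begin{lemma}\label{lem:limits}
Let $s\in[k-1]$. For $x\in[0,1]$,
\begin{align}
x\,a_s(x)=\bbE\big[(\Bin(k,x)-s)^+\big].\label{delta}
\end{align}
If $\ell_n\in[s:n-k+s]$ and $\ell_n/n\to x$ as $n\to\infty$ along some sequence, then
\begin{align}
A_s(\ell_n)\to a_s(x),\qquad B_s(\ell_n)\to\frac{x\,a_s(x)}{1-x},
\end{align}
where the second limit is $+\infty$ if $x=1$.
\end{lemma}
The lemma is proved in Appendix~\ref{app:limits}. We also note that, by \eqref{def:g} and \eqref{def:Psi},
\begin{align}
\lambda_1\Psi_1(x_1,x_2)+\lambda_2\Psi_2(x_1,x_2)=k-g_{s_1}(x_1,\lambda_1)-g_{s_2}(x_2,\lambda_2).\label{weighted}
\end{align}
In particular, $\Psi^*(\lambda)$ meets the $\lambda$-th constraint of \eqref{outer} with equality.

\subsection{Achievability Proof}
Fix $\lambda$, and let $x_i:=x_{s_i}(\lambda_i)$ and $\ell_i:=\lfloor nx_i\rfloor$. By Lemma~\ref{lem:maximizer}, $x_i>0$ and $x_1+x_2<1$. Since $s_1+s_2\ge k$, for large $n$ we have $\ell_i\ge s_i$ and \eqref{feasible} holds. Take an $(\ell_1,\ell_2)$-pyramid code over a sufficiently large field. By Lemmas~\ref{lem:pyramid} and~\ref{lem:limits} and because $W_n\to k$, its expected retrieval times converge to $\Psi^*(\lambda)$. Hence $\Lambda_{\rm in}\subseteq\Lambda$.

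\subsection{Converse Proof}
We first claim that
\begin{align}
\limsup_{n\to\infty}\Gamma_{n,s}(\lambda)\le\gamma_s(\lambda).\label{limsup}
\end{align}
Pass to a subsequence along which $\Gamma_{n,s}(\lambda)$ tends to its upper limit and $\ell_s^*(\lambda)/n$ tends to some $x\in[0,1]$. If $x=1$, Lemma~\ref{lem:limits} would give $\Gamma_{n,s}(\lambda)\to-\infty$, contradicting $\Gamma_{n,s}(\lambda)\ge0$. So $x<1$, and the limit equals $g_s(x,\lambda)\le\gamma_s(\lambda)$.

Given any code, repeat each of its columns $m$ times, apply \eqref{mainfinite}, and let $m\to\infty$. By \eqref{limsup}, its retrieval times lie in $\Lambda_{\rm out}$. This set is closed and is preserved by increasing either coordinate, so $\Lambda\subseteq\Lambda_{\rm out}$.

It remains to show that $\Lambda_{\rm out}\subseteq\Lambda_{\rm in}$. By Lemma~\ref{lem:maximizer}, $\Psi^*$ is continuous. As $\lambda\to0$, we have $x_{s_1}(\lambda_1)\to0$ and $x_{s_2}(\lambda_2)\to1$. Since $a_{s_2}(1)=b_2>0$, it follows that $\Psi_1^*(\lambda)\to\infty$ while $\Psi_2^*(\lambda)$ stays bounded. As $\lambda\to1$, the roles are exchanged. By the intermediate value theorem, for every pair $(E_1,E_2)$ there are $\lambda\in(0,1)$ and a real number $\eta$ such that
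\begin{align}
(E_1,E_2)=\Psi^*(\lambda)+(\eta,\eta).\label{diagonal}
\end{align}
If $(E_1,E_2)\in\Lambda_{\rm out}$, the $\lambda$-th constraint gives $\eta\ge0$. Hence $(E_1,E_2)\in\Lambda_{\rm in}$, and Theorem~\ref{thm:limit} is proved.

\appendix
\subsection{Proof of Lemma~\ref{lem:limits}}\label{app:limits}
One more trial increases $\bbE[(\Bin(t,x)-s)^+]$ by $x\Pr\{\Bin(t,x)\ge s\}$. Summing over $t\in[0:k-1]$ gives \eqref{delta}.

For fixed $t$, we have $w_t\to1$, and $N_t^{\ell_n}$ converges in distribution to $\Bin(t,x)$. This gives the limit of $A_s(\ell_n)$.

Let $b:=k-s$. By the argument for \eqref{expectation}, $B_s(\ell)$ is the expected number of reads made after $k$ distinct objects have been seen and until $b$ distinct unmarked objects have been seen. At the start of this period, $(N_k^\ell-s)^+$ unmarked objects are still needed. When $j$ are still needed, $n-\ell-b+j$ unmarked objects are unseen. Therefore
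\begin{align}
B_s(\ell)=\bbE\Bigg[\sum_{j=1}^{(N_k^\ell-s)^+}\frac{n}{n-\ell-b+j}\Bigg].
\end{align}
The sum has at most $b$ terms. If $x<1$, each tends to $1/(1-x)$, and the claim follows from \eqref{delta}. If $x=1$, then $\Pr\{N_k^{\ell_n}>s\}\to1$ and the first term tends to infinity.

\subsection{Proof of Lemma~\ref{lem:maximizer}}\label{app:maximizer}
Let $b:=k-s\ge1$ and $\delta(x):=x\,a_s(x)$. By \eqref{delta}, $\delta(0)=\delta'(0)=0$ and
\begin{align}
\delta''(x)=k(k-1)\Pr\{\Bin(k-2,x)=s-1\}=\kappa\,x^{s-1}(1-x)^{b-1}
\end{align}
for a constant $\kappa>0$. Integrating,
\begin{align}
\delta'(x)&=\kappa\,x^{s}\int_0^1v^{s-1}(1-xv)^{b-1}\,dv,\\
\delta(x)&=\kappa\,x^{s+1}\int_0^1(1-v)\,v^{s-1}(1-xv)^{b-1}\,dv.
\end{align}
For $x\in[0,1]$, let $\mu(x)\in(0,1)$ be the mean of the density on $(0,1)$ that is proportional to $v^{s-1}(1-xv)^{b-1}$. Then, for $x>0$,
\begin{align}
\frac{x\,a_s'(x)}{a_s(x)}=\frac{x\,\delta'(x)}{\delta(x)}-1=\frac{\mu(x)}{1-\mu(x)}=:\varepsilon(x).
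\end{align}
For $x'>x$, the ratio $(1-x'v)/(1-xv)$ decreases in $v$. Thus $\mu$ is nonincreasing, and $\varepsilon$ is positive, continuous and nonincreasing on $[0,1]$.

The function $g_s(\cdot,\lambda)$ is positive exactly on $(0,\lambda)$. On that interval,
\begin{align}
x\,\frac{\partial}{\partial x}\log g_s(x,\lambda)=\varepsilon(x)-\frac{(1-\lambda)\,x}{(\lambda-x)(1-x)}.
\end{align}
The right-hand side decreases strictly from $\varepsilon(0)>0$ to $-\infty$, and it is jointly continuous in $(x,\lambda)$. So it has a unique zero, which is the maximizer, solves \eqref{stationary}, and depends continuously on $\lambda$. At this zero,
\begin{align}
\varepsilon(1)(\lambda-x)^2\le\varepsilon(x)(\lambda-x)(1-x)\le1-\lambda .
\end{align}
Hence $x_s(\lambda)\to1$ as $\lambda\to1$.

\subsection{Proof of Corollary~\ref{cor:hyperbola}}\label{app:corollary}
Here $s_1+s_2=k$, so $b_i=s_\io$. For the first part, \eqref{delta} gives
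\begin{align}
p\,a_{s_1}(p)-(1-p)\,a_{s_2}(1-p)
&=\bbE[(\Bin(k,p)-s_1)^+]-\bbE[(s_1-\Bin(k,p))^+]\nn\\
&=kp-s_1 .
\end{align}
Substituting into \eqref{def:Psi}, we get $\Psi_1(p,1-p)=s_1/p$ and $\Psi_2(p,1-p)=s_2/(1-p)$. Write this pair in the form \eqref{diagonal}. Since $x_{s_1}(\lambda_1)+x_{s_2}(\lambda_2)<1$, the point $(p,1-p)$ is not the pair of maximizers. By \eqref{weighted} and the uniqueness in Lemma~\ref{lem:maximizer}, $\eta>0$. As $\Psi^*(\lambda)\in\Lambda$, some code is strictly better than $(s_1/p,\,s_2/(1-p))$ in both coordinates.

For the second part, let $\mathcal K$ be the set of nonnegative pairs that satisfy \eqref{plusone}. It is convex and is preserved by increasing either coordinate. By Theorem~\ref{thm:limit}, it suffices to show that $(\Psi_1,\Psi_2)(x_1,x_2)\in\mathcal K$ whenever $x_1,x_2>0$ and $x_1+x_2<1$.

Draw independent labels $1$, $2$ and $0$ with probabilities $x_1$, $x_2$ and $1-x_1-x_2$. Let $\alpha_i$ be the position of the $s_i$-th label $i$, and $\beta_i$ the position of the $b_i$-th label different from $i$. By \eqref{def:a} and \eqref{delta},
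\begin{align}
\bbE[(k-\alpha_i)^+]=a_{s_i}(x_i),\qquad\bbE[(\beta_i-k)^+]=\frac{x_i\,a_{s_i}(x_i)}{1-x_i}.
\end{align}
Let $\mathcal E_i$ be the event that label $i$ occurs at least $s_i$ times among the first $k-1$ labels. Then $\mathcal E_i=\{\alpha_i<k\}=\{\beta_i\ge k\}$, and $\mathcal E_1$ and $\mathcal E_2$ are disjoint. Hence $(\Psi_1,\Psi_2)$ is the mean of the random pair that equals $(\alpha_1,\beta_1)$ on $\mathcal E_1$, $(\beta_2,\alpha_2)$ on $\mathcal E_2$, and $(k,k)\in\mathcal K$ otherwise.

Given $\beta_1=v\ge k$, the first $v-1$ positions contain $v-s_2$ labels equal to $1$, placed uniformly. With $u:=v-s_2+1>s_1$, the conditional mean of $\alpha_1$ is $s_1v/u$, and
\begin{align}
\frac{s_1}{s_1v/u+1}+\frac{s_2}{v+1}\le\frac{u}{v+1}+\frac{s_2}{v+1}=1 .
\end{align}
So the conditional mean of the random pair lies in $\mathcal K$. The same holds on $\mathcal E_2$ by symmetry. Convexity of $\mathcal K$ completes the proof.

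\end{document}
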